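\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title[Resonant embedded eigenvalues]{A short construction of discrete Schr\"odinger operators with resonant embedded eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Liu and Lyu proved that any finite or countable subset of $(-2,2)$ can be made into eigenvalues of a discrete Schr\"odinger operator whose potential decays at, or almost at, the Coulomb rate. We give a short self-contained proof. A small constant shift of the potential removes all resonances, and one first order computation then shrinks all the solutions at once.
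\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a real potential and let $H=\Delta+V$ be the discrete Schr\"odinger operator on the half line. Its eigen-equation is
\begin{equation}\label{eq}
u(n+1)+u(n-1)+V(n)u(n)=Eu(n),\qquad n\geq 1,
\end{equation}
and a boundary condition has the form
\begin{equation}\label{bc}
\frac{u(1)}{u(0)}=\tan\theta,\qquad \theta\in[0,\pi),
\end{equation}
where $\theta=\pi/2$ means $u(0)=0$. If $V(n)\to0$, the essential spectrum of $H$ is $[-2,2]$. The problem is to place eigenvalues at prescribed points of this interval while keeping $V$ small.

The first example of an embedded eigenvalue is due to von Neumann and Wigner \cite{vNW}. For continuous operators, Naboko \cite{Na} and Simon \cite{Si} produced dense sets of them. In the discrete case, write $E=2\cos k$ and call $k\in(0,\pi)$ the quasimomentum of $E$. Naboko and Yakovlev \cite{NY} treated energies with rationally independent quasimomenta. Building on the piecewise construction of Jitomirskaya and Liu \cite{JL}, Liu and Ong \cite{LO} and Liu \cite{Liu} weakened this to the non-resonance condition $E_j+E_l\neq0$. Liu and Lyu \cite{LL} removed that condition, and theirs is the only proof of the general case that we know. More recently, Lyu and Yang \cite{LY} allowed certain resonances for continuous periodic operators, and Chu, Liu and Lyu \cite{CLL} completed the determination of the sharp size of $V$ for a single eigenvalue.

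Resonance is an obstacle because $E$ and $-E$ respond to the same frequency of $V$, so a potential that shrinks one solution may enlarge the other. In \cite{LL}, the potential for such a pair is defined through a nonlinear system for two Pr\"ufer angles. It contains a Coulomb term that forces the sum of the angles to drift, and decay is obtained by following this sum through alternating good and bad arcs. The argument also needs a second order expansion of the angles, an oscillatory sum estimate for the remaining energies, and a separate case for $E=0$. The pairs are then served in turn, by a gluing scheme quoted from earlier papers.

We keep the idea of Liu and Lyu that a non-oscillating term breaks the resonance. The simplification comes from taking this term to be \emph{constant} on a block and \emph{absorbing it into the energy}. On a block of length $N$ we use
\begin{equation}\label{idea}
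V=\frac1{\eps N}+\frac{\eps}{N}\sum_{l=1}^m\sin(2\phi_l+2k_lt),\qquad 0\le t<N,
\end{equation}
where $t$ is the position in the block and $k_l$ is the quasimomentum of the shifted energy $E_l-\frac1{\eps N}$. The constant costs no estimate, since it only changes the energy. It separates the frequencies enough to make the $m$ sines orthogonal up to a relative error $O(\eps)$. The oscillating part has $\ell^1$ norm $O(\eps)$, so first order perturbation theory applies and shows that every solution shrinks. No Pr\"ufer angle has to be followed, and there are no cases. Since all solutions shrink on the same block, gluing amounts to putting the blocks side by side.

The other ingredients are classical. Sums of Wigner--von Neumann terms were used in \cite{Si}, and explicit piecewise ones in \cite{Liu}. Letting the solutions decay together rather than in turn is also a feature of \cite{Si,LY}. The variable $Z$ below is a complex form of the modified Pr\"ufer variables of \cite{KLS,KRS}, and almost orthogonality between different energies appears in \cite{KLS}. Adding the eigenvalues slowly goes back to \cite{Na,Si}. No result from these papers is used in the proofs.

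We prove the two main theorems of \cite{LL}.

\begin{theorem}\label{thm1}
Let $E_1,\dots,E_m\in(-2,2)$ be distinct and let $\theta_1,\dots,\theta_m\in[0,\pi)$. There is a potential $V(n)=\frac{O(1)}{1+n}$ such that, for every $j$, equation \eqref{eq} with $E=E_j$ has a nonzero solution in $\ell^2(\N)$ satisfying \eqref{bc} with $\theta=\theta_j$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $E_1,E_2,\ldots\in(-2,2)$ be distinct and let $\theta_1,\theta_2,\ldots\in[0,\pi)$. Let $h$ be positive and non-decreasing, with $h(n)\to\infty$. There is a potential with
\[
\abs{V(n)}\leq\frac{h(n)}{1+n}\qquad\text{for all } n
\]
such that, for every $j$, equation \eqref{eq} with $E=E_j$ has a nonzero solution in $\ell^2(\N)$ satisfying \eqref{bc} with $\theta=\theta_j$.
\end{theorem}

\section{A basic lemma}

Let $u$ be a nonzero real solution of \eqref{eq} with $E\in(-2,2)$. We measure its size by
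\[
Q(n)=u(n)^2+u(n-1)^2-Eu(n)u(n-1),
\]
which satisfies
\begin{equation}\label{Q}
Q(n)\geq\Bigl(1-\frac{\abs E}{2}\Bigr)\bigl(u(n)^2+u(n-1)^2\bigr)>0.
\end{equation}
Given a real number $c$ with $\abs{E-c}<2$, write $E-c=2\cos k$ with $k\in(0,\pi)$, and put
\begin{equation}\label{Zdef}
Z(n)=e^{ik}u(n)-u(n-1),\qquad w(n)=\frac{V(n)-c}{\sin k}.
\end{equation}
Then $\abs{Z(n)}^2=Q(n)+c\,u(n)u(n-1)$, so by \eqref{Q},
\begin{equation}\label{ZQ}
\abs{\frac{\abs{Z(n)}^2}{Q(n)}-1}\leq\frac{\abs c}{2-\abs E}.
\end{equation}
Equation \eqref{eq} reads $u(n+1)=(2\cos k-w(n)\sin k)u(n)-u(n-1)$. Since $\im Z(n)=u(n)\sin k$, it becomes
\begin{equation}\label{rec}
Z(n+1)=e^{ik}\bigl(Z(n)-w(n)\im Z(n)\bigr).
\end{equation}

\begin{lemma}\label{first}
Let $1\le a<b$ be integers and let $\phi=\arg Z(a)$. If $\sigma=\sum_{n=a}^{b-1}\abs{w(n)}\leq1$, then for $a\leq n\leq b$,
\[
\frac{\abs{Z(n)}^2}{\abs{Z(a)}^2}=1-\sum_{t=0}^{n-a-1}w(a+t)\sin(2\phi+2kt)+O(\sigma^2),
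\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Scale $u$ so that $Z(a)=e^{i\phi}$. By \eqref{rec}, $\abs{Z(n+1)}\leq(1+\abs{w(n)})\abs{Z(n)}$, so $\abs{Z(n)}\leq e^\sigma\leq3$ on $[a,b]$. By \eqref{rec} again, $e^{-ikn}Z(n)$ changes by at most $3\abs{w(n)}$ from $n$ to $n+1$. Hence $Z(a+t)=e^{i(\phi+kt)}+O(\sigma)$. For $n=a+t<b$ we therefore have
\begin{align*}
\abs{Z(n+1)}^2-\abs{Z(n)}^2&=-w(n)\im\bigl(Z(n)^2\bigr)+w(n)^2\bigl(\im Z(n)\bigr)^2\\
&=-w(n)\sin(2\phi+2kt)+O(\sigma\abs{w(n)}).
\end{align*}
Summing over $t$ gives the result.
\end{proof}

\section{Technical preparation}

The next lemma is the only place where resonance plays a role.

\begin{lemma}\label{orth}
Let $E_1,\dots,E_m\in(-2,2)$ be distinct. There are $c_0,C>0$, depending only on these energies, with the following property. For $0<c\leq c_0$, the equations $2\cos k_j=E_j-c$ define $k_j\in(0,\pi)$ with $\sin k_j\geq1/C$. Moreover, for any real $\phi_1,\dots,\phi_m$ and any $N\geq1$, the functions $s_j(t)=\sin(2\phi_j+2k_jt)$ satisfy
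\[
\abs{\sum_{t=0}^{N-1}s_j(t)s_l(t)-\frac N2\delta_{jl}}\leq\frac Cc,\qquad 1\le j,l\le m.
\]
\end{lemma}

\begin{proof}
For small $c$, the points $E_j-c$ stay in a compact subset of $(-2,2)$. This gives the lower bound on $\sin k_j$. Also, for small $c>0$,
\[
\abs{E_j+E_l-2c}\geq2c\qquad\text{for all }j,l.
\]
Indeed, this is an equality if $E_j+E_l=0$, and otherwise it holds once $4c\leq\abs{E_j+E_l}$. In particular, $\abs{E_j-c}\geq c$. The identities
\begin{align*}
\sin2k_j&=(E_j-c)\sin k_j,\\
4\sin(k_j+k_l)\sin(k_j-k_l)&=(E_l-E_j)(E_j+E_l-2c)
\end{align*}
now show that $\abs{\sin2k_j}\geq\gamma c$, and that $\abs{\sin(k_j\pm k_l)}\geq\gamma c$ for $j\neq l$, where $\gamma>0$ depends only on the energies. To finish, write
\[
2s_j(t)s_l(t)=\cos\bigl(2\phi_j-2\phi_l+2(k_j-k_l)t\bigr)-\cos\bigl(2\phi_j+2\phi_l+2(k_j+k_l)t\bigr).
\]
When $j=l$, the first cosine equals $1$. To every other cosine, apply the geometric series bound $\bigl\lvert\sum_{t=0}^{N-1}\cos(\alpha+2\beta t)\bigr\rvert\leq1/\abs{\sin\beta}$.
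\end{proof}

\section{Construction of the potentials and proof of Theorems \ref{thm1} and \ref{thm2}}

Let $u_j$ be the solution of \eqref{eq} with $E=E_j$, $u_j(0)=\cos\theta_j$ and $u_j(1)=\sin\theta_j$. It satisfies the required boundary condition whatever $V$ is. Let $Q_j$ be the corresponding function $Q$. Note that $u_j(0),\dots,u_j(n)$, and hence $Q_j(n)$, depend only on $V(1),\dots,V(n-1)$. We can therefore define $V$ from left to right.

\begin{proposition}\label{block}
Let $E_1,\dots,E_m\in(-2,2)$ be distinct. There is $K=K(E_1,\dots,E_m)\geq1$ with the following property. Given an integer $a\geq K$ and any real values $V(1),\dots,V(a-1)$, one can choose an integer $b>a$ and real values $V(a),\dots,V(b-1)$ such that, for $1\le j\le m$,
\begin{align}
\abs{V(n)}&\leq\frac K{1+n}&&(a\leq n<b),\label{size}\\
n^2Q_j(n)&\leq2a^2Q_j(a)&&(a\leq n\leq b),\label{inside}\\
b^2Q_j(b)&\leq a^2Q_j(a).\label{end}
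\end{align}
\end{proposition}

\begin{proof}
Let $\eps>0$ be small. How small it must be, and all implied constants below, depend only on $E_1,\dots,E_m$. Put $K=\eps^{-5}$ and, for $a\geq K$,
\[
N=\lceil\eps^2a\rceil,\qquad b=a+N,\qquad c=\frac1{\eps N}.
\]
Then $N\geq\eps^{-3}$, and so
\begin{equation}\label{small}
c\leq\eps^2,\qquad b\leq(1+2\eps^2)a.
\end{equation}
Define $k_j$ by $2\cos k_j=E_j-c$, and let $Z_j,w_j$ be as in \eqref{Zdef}. The phases $\phi_j=\arg Z_j(a)$ are determined by $c$ and the given values of $V$. With $s_j(t)=\sin(2\phi_j+2k_jt)$, set, as in \eqref{idea},
\[
V(a+t)=c+\frac\eps N\sum_{l=1}^ms_l(t),\qquad0\leq t<N.
\]
For $a\leq n<b$ we have $1+n\leq b\leq2a$, and therefore
\[
\abs{V(n)}\leq\frac{\eps^{-1}+m\eps}{N}\leq\frac2{\eps^3a}\leq\frac{4}{\eps^{3}(1+n)}\leq\frac K{1+n}.
\]
This is \eqref{size}.

Fix $j$. Since $\sum_{n=a}^{b-1}\abs{w_j(n)}\leq m\eps/\sin k_j=O(\eps)$, Lemma \ref{first} applies to $Z_j$. By \eqref{ZQ} and \eqref{small}, both $\abs{Z_j(n)}^2/Q_j(n)$ and $n^2/a^2$ equal $1+O(\eps^2)$ on $[a,b]$. Hence, for $a\leq n\leq b$,
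\begin{equation}\label{main}
\frac{n^2Q_j(n)}{a^2Q_j(a)}=1-\frac\eps{\sin k_j}\cdot\frac1N\sum_{l=1}^m\sum_{t=0}^{n-a-1}s_j(t)s_l(t)+O(\eps^2).
\end{equation}
The right side is $1+O(\eps)$, which gives \eqref{inside}. For $n=b$, Lemma \ref{orth} gives
\[
\frac1N\sum_{l=1}^m\sum_{t=0}^{N-1}s_j(t)s_l(t)=\frac12+O\Bigl(\frac1{cN}\Bigr)=\frac12+O(\eps).
\]
The right side of \eqref{main} is then at most $1-\eps/2+O(\eps^2)\leq1$, which gives \eqref{end}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Take an integer $a_1\geq K$ and put $V(n)=0$ for $n<a_1$. For $r=1,2,\dots$, apply Proposition \ref{block} with $a=a_r$ and set $a_{r+1}=b$. This defines $V$ everywhere, with $\abs{V(n)}\leq K/(1+n)$. By \eqref{end}, the sequence $a_r^2Q_j(a_r)$ is non-increasing, so $n^2Q_j(n)$ is bounded by \eqref{inside}. By \eqref{Q}, $u_j(n)=O(1/n)$, and thus $u_j\in\ell^2(\N)$.
\end{proof}

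\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Write $K_m=K(E_1,\dots,E_m)$. Take an integer $a_1$ with $\min\{a_1,h(a_1)\}\geq K_1$ and put $V(n)=0$ for $n<a_1$. Suppose that $V$ is defined for $n<a_r$, where $a_r\geq a_1$. Let $m_r$ be the largest $m\leq r$ with
\[
K_m\leq\min\{a_r,h(a_r)\};
\]
it exists because $m=1$ qualifies. Apply Proposition \ref{block} to $E_1,\dots,E_{m_r}$ with $a=a_r$, and set $a_{r+1}=b$. For $a_r\leq n<a_{r+1}$,
\[
\abs{V(n)}\leq\frac{K_{m_r}}{1+n}\leq\frac{h(a_r)}{1+n}\leq\frac{h(n)}{1+n}.
\]
Since $a_r\to\infty$ and $h(a_r)\to\infty$, we have $m_r\to\infty$. So for each fixed $j$, the estimates \eqref{inside} and \eqref{end} hold on all but finitely many blocks. As before, $n^2Q_j(n)$ is bounded, and $u_j\in\ell^2(\N)$.
\end{proof}

\end{document}
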